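# Hermitian Quantum Chains with $U_q(sl(2))$ Symmetry and Unrestricted Representations: the $m$-State Case

Claude

*Autonomous unpublished manuscript*

**Abstract**

For $q^2$ of any order $m\ge3$, we find all chains of $m$-dimensional irreducible representations of $U_q(sl(2))$ whose nearest-neighbour interactions are invariant and Hermitian up to one-site terms. There are exactly two families. The first uses nilpotent representations, and its interaction is necessarily the integrable one of Bérkovich, Gómez and Sierra. The second exists for every even $m$, uses periodic or semi-periodic representations, and is Hermitian without any boundary correction.

---

When $q^2$ has order $m$, the algebra $U_q(sl(2))$ has a three-parameter family of $m$-dimensional irreducible representations [1]. Arnaudon and Rittenberg [2] asked which of the invariant chains built on them are Hermitian up to boundary terms, and treated $m=2$ and $m=3$. For $m=3$ they found that only nilpotent representations survive, with the Hamiltonian of Refs. [3, 4]. Bérkovich, Gómez and Sierra [5] constructed an integrable nilpotent chain for every $m$ and determined when it is Hermitian. The case $m=2$ was explored further in Ref. [6]. To our knowledge, it has remained open whether other Hermitian chains exist for $m>3$.

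In this note we answer the question for all $m\ge3$. We also remove three assumptions of Ref. [2]: the interaction need not be a polynomial in the Casimir operator, the representations need not lie on a common algebraic curve, and the weight bases need not be orthogonal. For odd $m$, the chain of Ref. [5] is essentially the only solution. For even $m$ it is not, and periodic representations do occur.

**Definitions**

We write $q=e^{i\gamma}$, $q^x=e^{i\gamma x}$ and $[x]=(q^x-q^{-x})/(q-q^{-1})$. Throughout, $\omega=q^2$ has order $m\ge3$. In the conventions of Ref. [2],
$$
ke=\omega ek,\qquad kf=\omega^{-1}fk,\qquad [e,f]=\frac{k-k^{-1}}{q-q^{-1}},\qquad C=fe+\frac{qk+q^{-1}k^{-1}}{(q-q^{-1})^2},
$$
$$
\Delta(k)=k\otimes k,\qquad \Delta(e)=e\otimes1+k\otimes e,\qquad \Delta(f)=f\otimes k^{-1}+1\otimes f .
$$
It is convenient to use $e_+=e$ and $e_-=fk$, for which
$$
ke_\pm=\omega^{\pm1}e_\pm k,\qquad \Delta(e_\pm)=e_\pm\otimes1+k\otimes e_\pm . \tag{1}
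$$
The automorphism $e\leftrightarrow f$, $k\leftrightarrow k^{-1}$ fixes $C$ and reverses the coproduct. Combined with the exchange of two sites, it turns a statement about the left site into one about the right site. We call this operation *reflection*.

**Type $\mathcal B$ representations**

By a type $\mathcal B$ irrep we mean any irreducible representation $V$ of dimension $m$. It has a weight basis $v_p$, $p\in\mathbb Z_m$, with [1, 2]
$$
kv_p=\lambda\omega^{-p}v_p,\qquad ev_{p+1}=a_pv_p,\qquad fv_p=b_pv_{p+1},
$$
$$
a_pb_p=c-\frac{t_p+t_p^{-1}}{(q-q^{-1})^2},\qquad t_p=\lambda q^{-2p-1}, \tag{2}
$$
where $c$ is the value of $C$. In operator form,
$$
e_+e_-=P(k),\qquad P(k)=ck-\frac{q^{-1}k^2+q}{(q-q^{-1})^2}. \tag{3}
$$

The $t_p$ are the vertices of a regular $m$-gon, so $a_pb_p$ vanishes for at most two values of $p$. If $a_p=b_r=0$ with $p\ne r$, then $v_{p+1},\dots,v_r$ span a proper invariant subspace. This leaves two possibilities:

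- At least one of $e,f$ is invertible. The irrep is *periodic* if both are, and *semi-periodic* otherwise.
- After relabelling, $a_{m-1}=b_{m-1}=0$ and no other coefficient vanishes. The irrep is *nilpotent*, with highest weight $\lambda$.

In either case at least one of $e_\pm$ is *regular*, by which we mean that at most one of its $m$ coefficients vanishes.

For $d\in\mathbb Z_m$, let $\mathcal E_d$ be the space of operators $a$ on $V$ with $kak^{-1}=\omega^da$. The elements of $\mathcal E_0$ are the diagonal operators. Each is a unique polynomial in $k$ of degree less than $m$.

**Quantum spin chains**

Each site $j=1,\dots,L$ carries an arbitrary type $\mathcal B$ irrep, and
$$
H=\sum_{j=1}^{L-1}H_j .
$$
Here $H_j$ is any operator on sites $j,j+1$ that commutes with $\Delta(U_q(sl(2)))$. We assume that no $H_j$ is a scalar, since the chain would otherwise split. Additive constants are ignored.

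Give each site any positive definite scalar product, and give the chain their tensor product. We call $H$ *admissible* if $H-H^\dagger$ is a sum of one-site operators. Hermiticity up to boundary terms is the special case in which only sites $1$ and $L$ contribute.

For a two-site operator $h$, let $h^\circ$ be its component that is traceless on each site, so that $h-h^\circ$ is a sum of one-site operators. This splitting does not depend on the scalar products and is respected by the adjoint. Hence $H$ is admissible if and only if every $H_j^\circ$ is Hermitian.

When we consider one bond $V\otimes V'$, primes refer to the right site.

**An invariant interaction for nilpotent irreps**

Put $\lambda=q^{2s}$, $Nv_p=pv_p$ for $0\le p\le m-1$, and $K=q^{s-N}$. Define
$$
Av_p=v_{p+1},\qquad Bv_{p+1}=\ell_pv_p,\qquad \ell_p=\frac{[p+1]}{[2s-p]}\qquad(0\le p\le m-2),
$$
with $Av_{m-1}=Bv_0=0$. Irreducibility means that the denominators do not vanish. We normalize the basis so that
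$$
e=K\hat e,\qquad f=\hat fK^{-1},\qquad \hat e=B\,[2s+1-N],\qquad \hat f=A\,[2s-N]. \tag{4}
$$

For two nilpotent irreps, let $\kappa=q^{s-s'}$ and
$$
\mathcal H(s,s')=\sum_{|d|<m}(-\kappa)^{|d|}W_d, \tag{5}
$$
where, for $1\le d\le m-1$,
$$
W_d=\frac{A^d\otimes B^d}{[d]},\qquad W_{-d}=\frac{B^d\otimes A^d}{[d]},\qquad W_0=\mu\otimes1+1\otimes\mu' .
$$
The operators $\mu,\mu'$ are diagonal, with
$$
\mu_{p+1}-\mu_p=\frac{q^{2s-p}}{[2s-p]},\qquad \mu'_{p+1}-\mu'_p=\frac{q^{p-2s'}}{[2s'-p]} . \tag{6}
$$
For $s=s'$ this is the density of Ref. [5] together with a boundary term. A non-compact analogue at generic $q$ is studied in Ref. [7]. We need $s\ne s'$ as well, so we check invariance directly.

Since $\mathcal H$ commutes with $K\otimes K$, it suffices to show that it commutes with $\hat e\otimes K^{-1}+K\otimes\hat e$ and $\hat f\otimes K^{-1}+K\otimes\hat f$. Because $[m]=0$, the relations
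$$
A\hat e=\hat fB=[N],\qquad \hat eA=B\hat f=[N+1]
$$
hold on all of $V$. Combine them with (4) and the identity $[x]-q^{\pm d}[x+d]=-q^{\pm(x+d)}[d]$. On the vector $v_p\otimes v'_{p+n}$ we obtain, for $1\le d\le m$ and with $W_{\pm m}=0$,
$$
\begin{aligned}
{}[W_d,\hat e\otimes K^{-1}]&=\kappa^{-1}[W_{d-1},K\otimes\hat e]=-q^{n-d-s'}A^{d-1}\otimes B^d,\\
[W_{-d},K\otimes\hat e]&=\kappa^{-1}[W_{1-d},\hat e\otimes K^{-1}]=-q^{n+d+s}B^d\otimes A^{d-1},\\
[W_d,K\otimes\hat f]&=\kappa^{-1}[W_{d-1},\hat f\otimes K^{-1}]=q^{n-d+1+s}A^d\otimes B^{d-1},\\
[W_{-d},\hat f\otimes K^{-1}]&=\kappa^{-1}[W_{1-d},K\otimes\hat f]=q^{n+d-1-s'}B^{d-1}\otimes A^d .
\end{aligned}
$$
With the weights in (5), these terms cancel in pairs.

**An invariant interaction for even $m$ and $c=0$**

Let $m$ be even and $c=0$. Since $t_{p+m/2}=-t_p$, the zeros of (2) come in pairs, so the irrep is not nilpotent. Take whichever of $e_\pm$ is invertible and set
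$$
X\propto e_\pm^{m/2},\qquad Y\propto Xk^{m/2},\qquad X^2=Y^2=1 . \tag{7}
$$
The normalization is possible because $e_\pm^m$ and $k^m$ are nonzero scalars.

The operator $X$ anticommutes with $k$. It therefore commutes with $P(k)$, which is now even, and so by (3) with both $e_+$ and $e_-$. It follows that $Y$ anticommutes with $k$, $e_+$ and $e_-$. By (1), $X\otimes Y$ is invariant for any two irreps with $c=c'=0$.

On a single site,
$$
XY=(-1)^{m/2}YX . \tag{8}
$$
Thus $X$ and $Y$ generate a finite group. Averaging over it gives a scalar product for which both are unitary, and hence Hermitian.

**Classification of the $m$-state quantum chains**

**Theorem.** *For $m\ge3$, the chain is admissible if and only if one of the following holds, with real nonzero couplings $J_j$.*

*a) All the irreps are nilpotent, with highest weights $\lambda_j=\pm\lambda$, where*
$$
|\lambda|=1,\qquad \mathrm{Re}\,(q\lambda)^2>\cos\frac{2\pi}{m}, \tag{9}
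$$
*and $H_j=J_j\,\mathcal H(s_j,s_{j+1})$. The bases (4) are orthogonal, with*
$$
\|v_{p+1}\|^2=\sigma\,|\ell_p|\,\|v_p\|^2 \tag{10}
$$
*for a constant $\sigma>0$ common to all sites.*

*b) The order $m$ is even, $c_j=0$ on every site, and $H_j=J_jX_jY_{j+1}$. The scalar products are such that the operators $X_j$, $Y_{j+1}$ occurring in $H$ are Hermitian.*

*In case a), $H$ is never Hermitian, and it is Hermitian up to boundary terms exactly when all the $J_j$ are equal. In case b), $H$ is Hermitian for all real $J_j$.*

No irrep belongs to both cases, so it is enough to study one bond. In the next six sections, $h$ is a non-scalar invariant operator on $V\otimes V'$ whose part $h^\circ$ is Hermitian.

**Reduction to orthogonal weight bases**

We first show that $h^\circ$ is also Hermitian for some scalar products in which the weight bases are orthogonal. The argument is a form of Cartan's fixed point argument.

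Let $*$ denote the conjugate transpose in the weight bases. Let $\mathcal P$ be the set of pairs $(g,g')$ of positive matrices such that $G=g\otimes g'$ satisfies $Gh^\circ=h^{\circ*}G$. By assumption $\mathcal P$ is not empty. The function
$$
\Phi=\mathrm{tr}(g+g^{-1})+\mathrm{tr}(g'+g'^{-1})
$$
has compact sublevel sets, so it attains a minimum on $\mathcal P$.

Given two points of $\mathcal P$, write $g_0=M^*M$ and $g_1=M^*e^{\Lambda}M$ with $\Lambda$ real and diagonal. Put $g_\tau=M^*e^{\tau\Lambda}M$, and define $g'_\tau$ in the same way. The matrix $G_0^{-1}G_1$ commutes with $h^\circ$, and so does its power $G_0^{-1}G_\tau$. The path therefore stays in $\mathcal P$. Along it, $\Phi$ is a positive combination of the functions $e^{\pm\tau\Lambda_p}$ and $e^{\pm\tau\Lambda'_p}$, and is strictly convex unless the two points coincide. Hence the minimum is attained at a single point.

Conjugation by the unitary matrices $k/\lambda$ and $k/\lambda'$ preserves $\mathcal P$ and $\Phi$. The minimizing matrices thus commute with $k$ and are diagonal.

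We use these scalar products until further notice, and rescale the weight bases to be orthonormal. Then $k^\dagger=|\lambda|^2k^{-1}$. The other admissible scalar products will be determined once $h$ is known.

**Invariance equations**

Since $h$ commutes with $k\otimes k$, we have $h=\sum_{d\in\mathbb Z_m}h_d$ with $h_d\in\mathcal E_d\otimes\mathcal E'_{-d}$. Introduce the adjoint actions
$$
T_\pm a=[e_\pm,a]\,k^{-1},\qquad S_\pm b=be_\pm-e_\pm k^{-1}bk,
$$
all of which annihilate scalars. Multiplying $[h,\Delta(e_\pm)]=0$ on the right by $k^{-1}\otimes1$ gives
$$
(T_\pm\otimes1)\,h_d=(1\otimes S_\pm)\,h_{d\pm1}. \tag{11}
$$
We shall use
$$
T_\pm(e_\pm^jk^n)=(1-\omega^{\pm n})\,e_\pm^{j+1}k^{n-1}, \tag{12}
$$
$$
T_-T_+a=\omega\,T_+T_-a\qquad(a\in\mathcal E_0). \tag{13}
$$
The last relation is the Jacobi identity $[f,[e,a]]=[e,[f,a]]$ for diagonal $a$.

Let $\mathcal L_d\subset\mathcal E_d$ be the space obtained from $h_d$ by applying all linear forms to its second factor. Its dimension is the rank of the tensor $h_d$. Equation (11) and the Hermiticity of $h^\circ$ give, respectively,
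$$
T_\pm\mathcal L_d\subset\mathcal L_{d\pm1},\qquad\qquad \mathcal L_d^\dagger=\mathcal L_{-d}\quad(d\ne0). \tag{14}
$$

**The diagonal part of the interaction**

Write $h_0=\sum_{r=1}^mQ_r(k)\otimes k^r$ with $\deg Q_r<m$. We claim that invariance alone implies
$$
\deg Q_r<r . \tag{15}
$$

Let $r<m$. For $b\in\mathcal E'_{\mp j}$, cyclicity of the trace gives
$$
\mathrm{tr}\big(k^{-r}e_\pm^{j-1}S_\pm b\big)=(\omega^{\pm r}-\omega^{\pm j})\,\mathrm{tr}\big(k^{-r}e_\pm^jb\big).
$$
Apply this for $j=1,\dots,r$. The last factor vanishes, so $\mathrm{tr}(k^{-r}S_\pm^rb)=0$ for $b\in\mathcal E'_{\mp r}$. By (11), $(T_\pm^r\otimes1)h_0=(1\otimes S_\pm^r)h_{\pm r}$. Taking the trace against $k^{-r}$ on the second site, we find $T_\pm^rQ_r(k)=0$.

By (12), $T_\pm^rQ_r(k)=e_\pm^r\tilde Q(k)$. Here $\deg\tilde Q<m-r$, and $\tilde Q=0$ exactly when $\deg Q_r<r$. Choose the sign for which $e_\pm$ is regular on $V$. Then $e_\pm^r$ is nonzero on at least $m-r$ basis vectors, so $\tilde Q$ has at least $m-r$ roots. This proves (15).

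The diagonal part of $h^\circ$ therefore contains only terms $k^n\otimes k^r$ with $1\le n<r\le m-1$. The adjoint of such a term is proportional to $k^{m-n}\otimes k^{m-r}$, for which the inequality is reversed. Since $h^\circ$ is Hermitian, its diagonal part vanishes:
$$
h_0=u\otimes1+1\otimes u',\qquad u,u'\ \text{diagonal}. \tag{16}
$$

For any invariant operator satisfying (16), Eq. (11) gives
$$
T_\pm u\in\mathcal L_{\pm1},\qquad T_\mp\mathcal L_{\pm1}\subset\mathbb C\,1,\qquad T_\mp\mathcal L_{\pm1}=0\ \text{ if $u'$ is a scalar}. \tag{17}
$$

Let $\psi\in\mathcal L_1$, with $\psi v_{p+1}=\psi_pv_p$. The operators $T_-\psi$ and $T_+\psi^\dagger$ have eigenvalues
$$
\omega b_{p-1}\psi_{p-1}-b_p\psi_p,\qquad \lambda^{-1}\omega^p\,(a_p\bar\psi_p-a_{p-1}\bar\psi_{p-1}).
$$
By (14) and (17), both are independent of $p$. Solving the two recursions and using $\bar t_p=|\lambda|^2/t_p$, we find that
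$$
b_p\psi_p\ \text{ and }\ \bar a_p\psi_p\ \text{ are affine functions of }\ t_p^{-1}. \tag{18}
$$

**Constant diagonal part: case b)**

For $1\le d\le m/2$, consider the condition
$$
T_-\mathcal L_d=0,\qquad T_+\mathcal L_{-d}=0 . \tag{$D_d$}
$$
We prove two facts about it.

*(i) If $V$ is nilpotent, $(D_d)$ implies $\mathcal L_n=0$ for $d\le n\le m-d$. This does not require Hermiticity.*

Label the basis by $0,\dots,m-1$. Say that an operator has height $j\in\mathbb Z$ if it maps each $v_p$ to a multiple of $v_{p-j}$, with no reduction modulo $m$. An element of $\mathcal E_n$ has components of heights $n$ and $n-m$, and $T_\pm$ changes the height by $\pm1$.

Each of $e_\pm$ is a single Jordan block, so it commutes only with its own polynomials. Hence $T_+$ is injective on negative heights and $T_-$ is injective on positive heights. For $a\in\mathcal L_n$, condition $(D_d)$ gives $T_-^{n-d+1}a=0$ and $T_+^{m-n-d+1}a=0$. Both components of $a$ therefore vanish.

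*(ii) If $(D_d)$ holds and $\mathcal L_d\ne0$, then $m=2d$, $c=0$ and $\mathcal L_d=\mathbb CX$.*

By (i), $V$ is not nilpotent. By $(D_d)$ and (14), a nonzero $\psi\in\mathcal L_d$ commutes with $e_-$ and with $e^\dagger$. Both lie in $\mathcal E_{-1}$, and at least one is invertible. An element of $\mathcal E_d$ that commutes with an invertible $g\in\mathcal E_{-1}$ is a multiple of $g^{-d}$. So $\psi$ is invertible and $\mathcal L_d=\mathbb C\psi$.

Suppose that $2d<m$, so that the orbits of $p\mapsto p+d$ have at least three elements. The zero sets of $a_p$ and of $b_p$ are unions of such orbits, because $\psi$ commutes with $e^\dagger$ and $e_-$. They have at most two elements, so they are empty. Thus
$$
\psi\propto e_-^{-d}\propto(e^\dagger)^{-d},\qquad \mathcal L_{-d}=\mathbb C\,e^{-d}.
$$
By (3), the space $\mathcal L_{-d-1}$ contains
$$
T_-e^{-d}=e^{-d-1}\big(P(\omega^{-d}k)-P(k)\big)k^{-1}=e^{-d-1}(\alpha+\beta k),
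$$
where $\beta\ne0$ because $\omega^{2d}\ne1$. Taking the adjoint, we see that $\mathcal L_{d+1}$ contains $Ze_-^{-d-1}$, with
$$
Z=(\alpha_1+\beta_1k^{-1})\,w,\qquad w=(e^\dagger)^{-1}e_-,\qquad\beta_1\ne0 .
$$
Now
$$
T_-(Ze_-^{-d-1})=(e_-Ze_-^{-1}-Z)\,e_-^{-d}k^{-1}
$$
must lie in $\mathcal L_d=\mathbb Ce_-^{-d}$. Hence $e_-Ze_-^{-1}-Z$ is a multiple of $k$. As $Z$ is diagonal and $e_-k^ne_-^{-1}=\omega^nk^n$, this forces $Z=\alpha_2+\beta_2k$. We arrive at
$$
(\alpha_1k+\beta_1)\,w=k\,(\alpha_2+\beta_2k).
$$
The diagonal operator $w$ commutes with $\psi$, so it has the same eigenvalue $w_0\ne0$ on $v_0$, $v_d$ and $v_{2d}$. On these vectors $k$ takes three distinct values. Two polynomials of degree at most two that agree at three points are equal, and their constant terms give $\beta_1w_0=0$. This is a contradiction.

Therefore $m=2d$. Then $\psi^\dagger\in\mathcal L_d$, so $\psi$ commutes with $e$ as well as with $e_-$, and hence with $P(k)$. Since $\psi$ anticommutes with $k$, we get $P(k)=P(-k)$, that is, $c=0$. Finally $\psi\propto X$ by (7), which proves (ii).

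Suppose now that $u$ and $u'$ are both scalars. Let $d$ be the least positive integer with $h_d\ne0$. Since $h_{-n}=h_n^\dagger$ for $n\ne0$, we have $d\le m/2$, and (11) gives $(D_d)$. By (ii) and its reflection, $m=2d$, $c=c'=0$ and
$$
h=J\,X\otimes Y .
$$

Let this operator be Hermitian for some pair of scalar products, not necessarily diagonal. Its eigenvalues are $\pm J$, so $J$ is real. Then $X^\dagger=\pm X$ and $Y^\dagger=\pm Y$ with a common sign. The minus sign is impossible, because $X$ has eigenvalues $\pm1$. This is case b), and its converse is immediate.

**Non-constant diagonal part: the irreps are nilpotent**

By reflection, we may now assume that $u$ is not a scalar. Let $n\ge1$ be its degree in $k$.

By (12), $T_+u=eQ(k)$ with $\deg Q=n-1$. Equation (18), applied to $\psi=T_+u$, says that $(kfe)\,Q(k)$ is a combination of $1$ and $k$. But $kfe$ has degree two in $k$, so this product has degree $n+1\ge2$. This is only possible if $n+1=m$. By (12), $T_\pm^{m-1}u$ is then a nonzero multiple of $e_\pm^{m-1}$, and
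$$
e_\pm^{m-1}\in\mathcal L_{\mp1}.
$$

Choose the sign for which $e_\pm$ is regular, so that $e_\pm^{m-1}\ne0$. In particular $\mathcal L_1\ne0$. Since $m\neq2$, fact (ii) shows that $(D_1)$ cannot hold. This has two consequences.

- The operator $u'$ is not a scalar, by (17). Everything we prove for $V$ therefore holds for $V'$ too.
- We have $\dim\mathcal L_1\ge2$. Otherwise $\mathcal L_{\mp1}$ is spanned by $e_\pm^{m-1}$ and is annihilated by $T_\pm$. Also $\mathcal L_{\pm1}$ is spanned by $T_\pm u$, and (13) gives $T_\mp T_\pm u\propto T_\pm T_\mp u=0$. Together these are $(D_1)$.

We deduce that $\bar a_p=\text{const}\cdot b_p$, with a nonzero constant.

If no $b_p$ vanishes, the map $\psi\mapsto(b_p\psi_p)$ embeds $\mathcal L_1$ in the two-dimensional space of affine functions of $t_p^{-1}$, and so is onto. Take the preimages of $1$ and $t_p^{-1}$. By (18), both $\bar a_p/b_p$ and $t_p^{-1}\bar a_p/b_p$ are affine in $t_p^{-1}$. The functions $1,t_p^{-1},t_p^{-2}$ are independent for $m\ge3$, so $\bar a_p/b_p$ is constant. It is nonzero because $a_p$ has at most two zeros.

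If no $a_p$ vanishes, exchange the roles of $\bar a_p$ and $b_p$.

If $V$ is nilpotent, choose $\psi\in\mathcal L_1$ with $\psi_p\ne0$ for some $p\ne m-1$. The two affine functions in (18) are then nonzero and both vanish at $p=m-1$. They are proportional and have no other zero, which gives the claim.

Thus $f^\dagger$ is a nonzero multiple of $e$ on each site, and
$$
F:=\Delta(f)^\dagger=\rho\,e\otimes k+\rho'\,1\otimes e,\qquad\rho\rho'\ne0 .
$$
This operator commutes with $\Delta(e)$, since $e\otimes k$ commutes with $k\otimes e$. (This is one of the relations of the quantum affine algebra, whose connection with the adjoint is described in Ref. [5].)

Put $\eta=u-u^\dagger$ and $\eta'=u'-u'^\dagger$, so that $h-h^\dagger=\eta\otimes1+1\otimes\eta'$. As $h^\dagger$ commutes with $F$,
$$
[h,F]=\rho\,[\eta,e]\otimes k+\rho'\,1\otimes[\eta',e].
$$
The left side commutes with $\Delta(e)$. Therefore
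$$
\rho\,[e,[\eta,e]]\otimes k+\rho'\,k\otimes[e,[\eta',e]]=0 .
$$
The two terms lie in $\mathcal E_2\otimes\mathcal E'_0$ and $\mathcal E_0\otimes\mathcal E'_2$. These are distinct components for $m\ge3$, so $[e,[\eta,e]]=0$.

Suppose that $V$ is not nilpotent. Since $f^\dagger\propto e$, the operator $e$ is invertible. Then $[\eta,e]$ is a multiple of $e$, and the multiple is zero because $\mathrm{tr}(e^{-1}[\eta,e])=0$. So $\eta$ is a scalar, and all the differences $u_{p+1}-u_p$ are real.

For $\psi=T_+u$ we have $\psi_p=q\,a_p(u_{p+1}-u_p)/t_p$, and (18) gives
$$
|a_p|^2\,(u_{p+1}-u_p)=\alpha+\beta t_p .
$$
The left side is real and the $t_p$ are not collinear, so $\beta=0$. The differences then all have the sign of $\alpha$. Their sum over $\mathbb Z_m$ is zero, so they all vanish, contrary to our assumption on $u$.

Hence $V$ and $V'$ are both nilpotent.

**Nilpotent chains: case a)**

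We return to the normalization (4) of the weight bases, which remain orthogonal.

*The interaction.* On a nilpotent irrep, $T_-$ is injective on height $1$, and the only diagonal operators annihilated by $T_+$ are the scalars. The diagonal operators $u$ for which $T_-T_+u$ is a scalar thus form a space of dimension at most two. By (17), applied to $\mathcal H$, this space is spanned by $1$ and $\mu$. By (17) and reflection, $u'=J\mu'+\text{const}$ for some complex $J$.

The invariant operator $h-J\mathcal H$ satisfies (16) with a scalar second term, and hence satisfies $(D_1)$. By (i) it is diagonal, and by (17) it is a scalar. So
$$
h=J\,\mathcal H(s,s'),\qquad J\ne0 .
$$

*The parameters.* In an orthogonal basis, the product of two transposed matrix elements of a Hermitian operator is non-negative. For the terms $W_{\pm1}$ and $W_{\pm2}$ this gives
$$
J^2\kappa^2\,\ell_p\ell'_r>0\quad(0\le p,r\le m-2),\qquad J^2\kappa^4\,\ell_0\ell_1\ell'_0\ell'_1>0 . \tag{19}
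$$
Multiply the cases $p=r=0$ and $p=r=1$, and divide by the last inequality. We get $J^2>0$, so $J$ is real.

Next, $\ell_0/\ell_1$ is real, and hence so is
$$
\frac{[2s-1]}{[2s]}=\frac{q^{-1}\lambda^2-q}{\lambda^2-1}.
$$
This Möbius function of $\lambda^2$ maps the unit circle onto the extended real line, so $|\lambda|=1$. Similarly $|\lambda'|=1$. All the $\ell_p$ and $\ell'_r$ are then real, and (19) forces $\kappa^2=\lambda/\lambda'=\pm1$.

It follows that $\ell'_r=\kappa^2\ell_r$. What remains of (19) is that all the $\ell_p$ have the same sign, which is the Hermiticity condition of Ref. [5]. The sign of $\ell_p$ is that of
$$
[p+1][2s-p]=\frac{2\,\mathrm{Re}(q\lambda)-2\,\mathrm{Re}\,t_p}{(q-q^{-1})^2}.
$$
The points $t_0,\dots,t_{m-2}$ and $q\lambda$ form a regular $m$-gon on the unit circle. The sign is constant exactly when $q\lambda$ is its unique rightmost or unique leftmost vertex. This means that $\arg(q\lambda)$ is at distance less than $\pi/m$ from $0$ or $\pi$, which is (9).

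*The scalar products.* Assume (9) and $\lambda'=\pm\lambda$. For orthogonal bases, put $n_p=\|v_{p+1}\|^2/\|v_p\|^2$. The equality
$$
(\kappa A\otimes B)^\dagger=\kappa B\otimes A
$$
reads $\kappa^2\ell'_rn_p=\ell_pn'_r$ for all $p,r$, which is equivalent to (10). Taking its powers shows that (10) makes the whole of $h^\circ$ Hermitian.

No other scalar products are possible. Let $g,g'$ be the Gram matrices of an admissible pair, in weight bases that are orthonormal for (10). Then $g\otimes g'$ commutes with $h^\circ$, and so does $\log g\otimes1+1\otimes\log g'$. Let $\Lambda$ be the component of $\log g'$ of height $-n$, with $n>0$. The part of the commutator of heights $(-n,0)$ gives $B^n\Lambda=\Lambda B^n$.

The eigenvalue of $\Lambda B^n$ on $v'_p$ is zero for $p<n$, and otherwise equals that of $B^n\Lambda$ on $v'_{p-n}$. By induction $B^n\Lambda=0$, and so $\Lambda=0$. As $\log g'$ is Hermitian, it is diagonal. The same argument applies to $g$.

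*The one-site terms.* For real $s_j$, Eq. (6) gives, up to a constant,
$$
H-H^\dagger=(q-q^{-1})\sum_{j=1}^{L-1}J_j\,(N_j-N_{j+1}).
$$
The term on the first site never vanishes. The terms on the interior sites vanish exactly when all the $J_j$ are equal. This completes the proof of the theorem.

**Odd $m$ and the three-state chain**

Consider case a) with $J_j=J$. In the orthonormal bases, let $\Sigma v_{p+1}=|\ell_p|^{1/2}v_p$ and $\Sigma v_0=0$. Then $-\kappa A\otimes B$ equals $\Sigma^\dagger\otimes\Sigma$ up to a phase. A unitary transformation $\prod_je^{i\theta_jN_j}$ removes these phases and gives
$$
H=J\sum_{j=1}^{L-1}\left(\sum_{d=1}^{m-1}\frac{(\Sigma_j^\dagger\Sigma_{j+1})^d+(\Sigma_j\Sigma_{j+1}^\dagger)^d}{[d]}+\nu_j+\nu_{j+1}\right)+iJ\sin\gamma\,(N_1-N_L).
$$
Here $\nu$ is diagonal, and its eigenvalues on $v_{p+1}$ and $v_p$ differ by $\sin\gamma\,\cot\big(\gamma(2s-p)\big)$.

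The bulk term is, up to normalization, the integrable Hamiltonian (2.53) of Ref. [5]. For odd $m$ there is no case b), so invariance and Hermiticity up to boundary terms already force this integrable interaction. No Yang–Baxter equation was assumed.

For $q^3=1$, condition (9) becomes $\mathrm{Re}\,(q\lambda)^2>-\frac12$. The operator $-[2s][2s-1]\,\mathcal H(s,s)$ has the exchange amplitudes $[2s-1]$, $-[2s]$ and $-1$ found in Ref. [2]. Our statement differs from theirs in two details. The limiting case of equality corresponds to reducible representations, which we do not consider. Also, the highest weights need only agree up to sign, and we have just seen that the signs do not change the spectrum.

**Even $m$: Hermitian chains with periodic representations**

For an explicit example of case b), take on every site
$$
a_p=1,\qquad b_p=-\frac{t_p+t_p^{-1}}{(q-q^{-1})^2},
$$
and declare the $v_p$ orthonormal. This irrep is periodic for generic $\lambda$, and
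$$
Xv_p=v_{p+m/2},\qquad Yv_p=i^{m/2}(-1)^p\,v_{p+m/2}
$$
are both Hermitian. So is the invariant Hamiltonian $H=\sum_jJ_jX_jY_{j+1}$.

The bond operators $X_jY_{j+1}$ square to $1$, and non-adjacent ones commute. By (8), adjacent ones behave in one of two ways:

- For $m\equiv0\pmod4$ they commute, and the energies are $\sum_j\pm J_j$.
- For $m\equiv2\pmod4$ they anticommute. This is the bond algebra of the quantum Ising chain, so $H$ is a free-fermion model. The first such chain has six states per site.

*Remark*: Case b) already occurs under the narrower assumptions of Ref. [2]. Let $x,y,z$ be the values of $e^m,f^m,k^m$ on $V\otimes V'$, and define $\zeta$ by
$$
\zeta^m+\zeta^{-m}=(q-q^{-1})^{2m}xy+q^m(z+z^{-1}).
$$
If $\zeta^{2m}\ne1$, then $V\otimes V'$ is a sum of $m$ irreps with distinct values of $C$ [2, 8]. Every invariant operator is then a polynomial in $\Delta(C)$ of degree less than $m$.

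Take $m$ divisible by $4$ and two copies of the irrep above, with central values $x_1,y_1,z_1$. Being identical, they lie on a common curve. The product of (2) over $p$ gives $(q-q^{-1})^{2m}x_1y_1=2+z_1+z_1^{-1}$. With $x=x_1(1+z_1)$, $y=y_1(1+z_1^{-1})$, $z=z_1^2$ and $q^m=-1$, we find
$$
\zeta^m+\zeta^{-m}=6+4\,(z_1+z_1^{-1}),
$$
which differs from $\pm2$ for generic $\lambda$. The exclusion of periodic representations found for three states therefore fails for four.

Two related questions lie outside this classification. One is the search for Hamiltonians with real matrix elements, also raised in Ref. [2]. The other is Hermiticity for scalar products that do not factorize over the sites, studied for the XXZ chain in Ref. [9].
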